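\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\Qmn}{\mathcal Q^{(m,n)}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\mathrm{Br}_2}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Complements of Zariski multiples]{Complements of Zariski multiples associated with quartic curves}
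\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada proved that the embedded topology of a union of a smooth quartic, $m$ bitangents and $n$ four-tangent conics determines its deformation type. We show that the proper homotopy type of the complement suffices. This holds for smooth contact curves of arbitrary degrees, and extends to base curves of higher degree. We then decide when the abstract fundamental group suffices. For $n\ge2$, it determines the deformation type if and only if $m\ge24$. It does so for almost all types, as $n\to\infty$, if and only if $m=0$ or $m\ge18$.
\end{abstract}
\maketitle

\section{Introduction}

Plane curves are assumed to be complex, projective and reduced. For a plane curve $Z$, we put
\[
U(Z):=\P^2\setminus Z,\qquad G(Z):=\pi_1(U(Z)).
\]
Following Artal Bartolo~\cite{Artal}, $N$ plane curves form a \emph{Zariski $N$-ple} if they have the same combinatorics while the pairs $(\P^2,Z)$ are mutually non-homeomorphic.

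\begin{definition}
A \emph{contact arrangement} of type $(d;d_1,\dots,d_s)$ is a plane curve $Z=B+C_1+\dots+C_s$ with smooth components of degrees $d,d_1,\dots,d_s$ such that
\begin{enumerate}
\item[(i)] $C_i$ meets $B$ with multiplicity exactly $2$ at each common point,
\item[(ii)] the $C_i$ meet each other transversely, and
\item[(iii)] no point lies on three components.
\end{enumerate}
Its \emph{deformation type} is its connected component in the space of all such curves. A \emph{$\Qmn$-curve} is a contact arrangement in which $B$ is a quartic $Q$ and the $C_i$ are $m$ lines and $n$ conics.
\end{definition}

The main theorem of Shimada~\cite{Sh22} says that two $\Qmn$-curves have the same deformation type if the pairs $(\P^2,Z)$ are homeomorphic. He also bounded the number $N^{(m,n)}$ of deformation types, and proposed the study of the groups $G(Z)$. Our first result weakens the hypothesis of his theorem and enlarges the class of curves.

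\begin{theorem}\label{thm:A}
Suppose that $d=4$, or that $d\ge5$ and all $d_i\ge2d-6$. Two contact arrangements of type $(d;d_1,\dots,d_s)$ have the same deformation type if and only if their complements are properly homotopy equivalent.
\end{theorem}

In particular, homeomorphic complements force the same deformation type. The word ``properly'' cannot be omitted (Section~\ref{sec:ex}). Next we keep only the abstract group $G(Z)$, with no distinguished meridians.

\begin{theorem}\label{thm:B}
{\rm(1)} If $m\ge24$, then two $\Qmn$-curves with isomorphic groups have the same deformation type.

{\rm(2)} This is false for every $(m,n)$ with $m\le23$ and $n\ge2$.
\end{theorem}

The conics everywhere tangent to $Q$ form $63$ families, whose singular members are pairs of bitangents. We call a $\Qmn$-curve \emph{full} if it contains at least three members of each family. For fixed $m$ and $n\to\infty$, almost all deformation types are full.

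\begin{theorem}\label{thm:C}
{\rm(1)} Let $m=0$ or $m\ge18$. If two $\Qmn$-curves have isomorphic groups and one of them is full, then they have the same deformation type.

{\rm(2)} This is false for $1\le m\le17$ and all large $n$.
\end{theorem}

\begin{corollary}\label{cor:D}
Let $\Pi^{(m,n)}$ be the number of isomorphism classes of groups of $\Qmn$-curves. For every $m$, it has order of magnitude $n^{62}$. The relation
\[
\Pi^{(m,n)}\sim N^{(m,n)}\sim\frac1{1451520}\binom{28}m\binom{n+62}{62}\qquad(n\to\infty)
\]
holds if and only if $m=0$ or $m\ge18$.
\end{corollary}

The embedded topology of quartics with bitangents is studied in~\cite{BT,BTY,BO}, and an analogue of~\cite{Sh22} for the lattice $E_8$ is given in~\cite{Sh25}. Torsion classes and linking invariants of tangent curves appear in~\cite{ABST,GM}. Faster growing families of other curves are known~\cite{Deg,LP}; our concern is which invariants are complete.

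Several of our tools come from earlier work. Artal Bartolo, Cogolludo-Agust\'\i n and Mart\'\i n-Morales~\cite{ACM} used Waldhausen's theorems to turn a linking invariant into an invariant of the complement. We combine their idea with spin structures. The computation of a fundamental group by moving a curve in a family follows Nori~\cite{Nori} and Shimada~\cite{Sh03}. That the fundamental group detects pencils is the Castelnuovo--de Franchis principle, developed for open varieties by Arapura~\cite{Ara}.

We do not settle the general case $m\le23$, $n\le1$ of Theorem~\ref{thm:B}, and we do not determine the leading coefficient of $\Pi^{(m,n)}$ for $1\le m\le17$.

Sections~\ref{sec:mon} and~\ref{sec:top} prove Theorem~\ref{thm:A}. Section~\ref{sec:Y} fixes notation for quartics. In Section~\ref{sec:add} we compute how $G(Z)$ changes when a component is added, and in Section~\ref{sec:inv} we recover the components from $G(Z)$. The remaining results are proved in Section~\ref{sec:proof}, and Section~\ref{sec:ex} contains an example.

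\section{Monodromy}\label{sec:mon}

Let $Z=B+C_1+\dots+C_s$ be as in Theorem~\ref{thm:A}. For a possibly empty subcurve $D$ of $Z-B$, write $D|_B=2\Delta_D$, and put
\begin{align*}
\eta(D)&:=\OO_B(\Delta_D)\otimes\OO(-\tfrac12\deg D)&&\text{if $\deg D$ is even},\\
\theta(D)&:=\OO_B(-\Delta_D)\otimes\OO(\tfrac12(d+\deg D-3))&&\text{if $d+\deg D$ is odd}.
\end{align*}
We regard the $2$-torsion bundle $\eta(D)$ as an element of $H^1(B,\F_2)$. We regard the theta characteristic $\theta(D)$ as a spin structure on $B$, or equivalently as a quadratic form on $H_1(B,\F_2)$; see~\cite{At,Jo}.

\begin{theorem}[Beauville~\cite{Beau}]\label{thm:beau}
The monodromy group on $H_1(B,\F_2)$ of the family of smooth plane curves of degree $d\ge4$ is the symplectic group if $d$ is even, and the stabilizer of $\theta(\emptyset)$ in it if $d$ is odd.
\end{theorem}

\begin{proposition}\label{prop:def}
Let $Z'=B'+\sum C_i'$ have the same type as $Z$. Suppose that a symplectic isomorphism $H_1(B,\F_2)\cong H_1(B',\F_2)$ carries all $\eta(D)$ and $\theta(D)$ to their counterparts for $Z'$. Then $Z$ and $Z'$ have the same deformation type.
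\end{proposition}

\begin{proof}
The tuples $(B,L_1,\dots,L_s)$ with $L_i^{2}\cong\OO_B(d_i)$ form a finite \'etale covering of the space of smooth curves. The bundle $L_i=\OO_B(\Delta_{C_i})$ is determined by $\eta(C_i)$ or by $\theta(C_i)$. By Theorem~\ref{thm:beau}, the tuples of $Z$ and $Z'$ lie in the same connected component $\mathcal P$.

Each $h^0(L_i)$ is constant on $\mathcal P$. Indeed, if $d_i\ge2d-6$, then $\deg L_i\ge\deg K_B$. So $h^1(L_i)=0$ unless $L_i\cong K_B$, which is an open and closed condition. Otherwise $d=4$ and $L_i$ is an odd theta characteristic, so $h^0(L_i)=1$.

Hence the choices of divisors $\Delta_i\in|L_i|$ form a bundle of products of projective spaces over $\mathcal P$. Since $H^0(\P^2,\OO(d_i))\to H^0(B,\OO(d_i))$ is onto, the divisors of degree $d_i$ on $\P^2$ cutting out $2\Delta_i$ form an affine space of constant dimension. The space of all choices is therefore irreducible. The contact arrangements form a Zariski open subset of it, which is connected and contains $Z$ and $Z'$.
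\end{proof}

\section{Topology at infinity}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An equisingular deformation gives a homeomorphism of complements. Conversely, suppose that $U(Z)$ and $U(Z')$ are properly homotopy equivalent. If $s=0$, or if $Z$ is a quartic with one bitangent, there is only one deformation type. We exclude these cases.

\emph{Step 1: the boundary.} Let $E$ be the complement of an open regular neighbourhood of $Z$, and put $M:=\partial E$. Then $M$ is cut by tori into Seifert pieces of two kinds.
\begin{itemize}
\item For each component $C$ of $Z$, there is a circle bundle $M_C\to C^\circ$ whose fibres are meridians. Here $C^\circ$ is $C$ with discs around the singular points of $Z$ removed.
\item For each tacnode $p$, there is an exterior $M_p$ of the $(2,4)$ torus link. It fibres over an annulus with one cone point.
\end{itemize}
Every base orbifold has negative Euler characteristic, and the fibres on the two sides of each torus have intersection number $\pm1$. So $M$ is Haken, this is its canonical torus decomposition, and the fibrations of the pieces are unique up to isotopy.

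Using collars, we obtain a homotopy equivalence of pairs $f\colon(E,M)\to(E',M')$. By Waldhausen~\cite{W67,W68}, we may assume that $g:=f|_M$ is a diffeomorphism preserving the pieces and their fibrations. If $s\ge2$, then $M_B$ is the only piece adjacent to all $M_p$, so $g(M_B)=M_{B'}$. If $s=1$ and $g(M_B)=M_{C_1'}$, then $d_1=d$ by comparing genera, and we exchange the names of $B'$ and $C_1'$. Since $M_{C_i}$ is adjacent to $dd_i/2$ pieces $M_p$, we can renumber curves of equal degree so that $g(M_{C_i})=M_{C_i'}$. The induced map $B^\circ\to B'^\circ$ extends to a diffeomorphism $\bar g\colon B\to B'$.

\emph{Step 2: the classes $\eta$.} Let $\deg D$ be even, and let $\chi_D\in H^1(E,\F_2)$ be the class of the double covering branched along $D$. It is determined by its values on meridians, so $f^*\chi_{D'}=\chi_D$. Its restriction to $M_B$ is the pull-back of $\eta(D)$. Since $H^1(B,\F_2)\to H^1(M_B,\F_2)$ is injective, we get $\bar g^*\eta(D')=\eta(D)$.

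\emph{Step 3: the classes $\theta$.} We have $TM_C\cong TC^\circ\oplus\mathbb R$, so spin structures on $C^\circ$ pull back to $M_C$. Call a spin structure on $E$ \emph{basic along $C$} if its restriction to $M_C$ is such a pull-back. Twisting by $\chi\in H^1(E,\F_2)$ changes this property exactly when $\chi$ is non-zero on the meridian of $C$. Thus a spin structure on $E$ is determined by the components along which it is basic.

Let $d+\deg D$ be odd. The square root of $K_{\P^2}(B+D)$ defines a spin structure $\sigma_D$ on $E$. Near $C^\circ$, the residue identifies $K_{\P^2}(C)$ with the pull-back of $K_C$. Hence $\sigma_D$ is basic along $C$ exactly when $C\subset B+D$, and $\sigma_D|_{M_B}$ is the pull-back of $\theta(D)|_{B^\circ}$.

The closed manifold $E\cup_gE'$ is homotopy equivalent to the double of $E'$, which is spin. Stiefel--Whitney classes of closed manifolds are homotopy invariants, so $E\cup_gE'$ is spin. We obtain spin structures $\sigma$ on $E$ and $\sigma'$ on $E'$ that match under $g$. Twisting them by $f^*\chi'$ and $\chi'$ for a suitable $\chi'$, we arrange that $\sigma'=\sigma_{D'}$. Then $\sigma$ is basic exactly along $B+D$, so $\sigma=\sigma_D$. Hence $\bar g^*\theta(D')=\theta(D)$, and Proposition~\ref{prop:def} applies.
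\end{proof}

\section{The double plane}\label{sec:Y}

From now on $Z$ is a $\Qmn$-curve. Let $I$ be the set of its components other than $Q$, and $A\subset I$ the set of its bitangents. Let $\pi\colon Y\to\P^2$ be the double covering branched along $Q$, with involution $\iota$ and ramification curve $R$. We put $h:=-K_Y=\pi^*\OO(1)$, so that $R\sim2h$. We use a standard basis $e_0,\dots,e_7$ of $\Pic Y$, with $h=3e_0-e_1-\dots-e_7$.

Let $\Sigma$ be $h^\perp$ with the sign of the form reversed. It is the root lattice $E_7$, and $\Sigma^\vee=\Pic Y/\Z h$. For $C\in I$, write $\pi^*C=\wt C+\iota\wt C$, and let $v_C\in\Sigma^\vee$ be the image of $\wt C$. The image of $\iota\wt C$ is $-v_C$, and
\begin{equation}\label{eq:int}
\wt C\cdot\wt C'=\tfrac12\deg C\deg C'-(v_C,v_{C'}).
\end{equation}
We put $V:=\Sigma^\vee/2\Sigma^\vee\cong\F_2^7$ and $J:=\Sigma/2\Sigma^\vee\cong\F_2^6$. We write $[C]\in V$ for the class of $v_C$, and extend $[\ ]$ and $\deg$ linearly. The following facts are classical or due to Shimada; see~\cite[Chapters 6 and 8]{Dol} and~\cite[Sections 3--5]{Sh22}.
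\begin{enumerate}
\item[(F1)] The bitangents correspond to the $28$ pairs $\pm v$ of norm $3/2$. Distinct bitangents have inner product $\pm1/2$ and distinct classes in $V\setminus J$. The families of conics correspond to the $63$ pairs of roots, and so to the elements $\xi\in J\setminus0$. The form on $J$ is symplectic, and $W(E_7)/\{\pm1\}\cong\mathrm{Sp}(J)$ has order $1451520$.
\item[(F2)] Each family consists of the reduced conics
\[
c_t=\{q_0+2tq_1+t^2q_2=0\}\qquad(t\in\P^1),
\]
where $Q=\{q_1^2-q_0q_2=0\}$. A point $x\notin Q$ lies on $c_t$ for exactly two values $t_1(x),t_2(x)$. These define the two conic bundles on $Y$ belonging to the family.
\item[(F3)] The family $\xi$ of a root $r$ has six singular members, namely the pairs of bitangents with $[l]+[l']=\xi$. They are formed by the $12$ bitangents with $(r,v_l)=\pm1$. The other $16$ are orthogonal to $r$. Every hyperplane of $V$ contains the classes of $0$, $12$ or $16$ bitangents.
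\item[(F4)] The monodromy group on $\Sigma$ is $W(E_7)$. Let $\nu(\xi)$ be the number of smooth conics of $Z$ in the family $\xi$. Then deformation types correspond bijectively to $W(E_7)$-orbits of pairs $(A,\nu)$.
\end{enumerate}
We take $Q$ general and the conics general in their families. In particular, no third bitangent and no conic of $Z$ passes through the intersection point of two bitangents of $Q$.

Let $\DD_\xi\subset\Z^I$ be the set of members of the family $\xi$ contained in $Z$. These are the subcurves $D\subset Z-Q$ of degree $2$ with $[D]=\xi$. No two of them have a common component.

We put $\wt Z:=\pi^{-1}(Z)$, $\wt U:=Y\setminus\wt Z$ and $H=H(Z):=\pi_1(\wt U)$. This group has index $2$ in $G=G(Z)$. The singular points of $\wt Z$ are nodes, and ordinary triple points with branches $R,\wt C,\iota\wt C$.

Evaluation on meridians gives $H^1(G,\Q)=\Q^I$. Winding numbers of units identify $H^1(H,\Z)$ with the group of principal divisors supported on $\wt Z$. A divisor on $Y$ is principal if and only if it is orthogonal to $h$ and vanishes in $\Sigma^\vee$. The transfer $H^1(H,\Z)\to H^1(G,\Z)$ is the push-forward of divisors. Since $h\cdot R=4$, its image is
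\begin{equation}\label{eq:N}
\NN=\Bigl\{a\in\Z^I\Bigm|\deg a\in4\Z,\ \sum a_Cv_C\in2\Sigma_Z\Bigr\},\qquad\text{where }\Sigma_Z:=\sum_{C\in I}\Z v_C.
\end{equation}

\section{Adding a component}\label{sec:add}

\subsection{Conics}
We fix a family $\xi=\{c_t\}$ and put $U:=U(Z)$. Let $T\subsetneq\P^1$ be a non-empty Zariski open set such that $c_t\not\subset Z$ for all $t\in T$. Put
\[
\UU:=\{(x,t)\in U\times T\mid x\notin c_t\},\qquad U_t:=U\setminus c_t.
\]

\begin{lemma}\label{lem:exact}
For general $t$, the sequence $1\to\pi_1(U_t)\to\pi_1(\UU)\to\pi_1(T)\to1$ is exact.
\end{lemma}

\begin{proof}
The map $\UU\to T$ is locally trivial outside a finite set. It suffices to show that $\pi_1(U_t)\cong\pi_1(\UU|_\Delta)$ for a small disc $\Delta$ around any $t_0\in T$ and $t\in\Delta\setminus\{t_0\}$. Indeed, van Kampen's theorem then gives the same for a disc containing all exceptional values. Up to homotopy, $T$ is obtained from this disc by attaching $1$-cells, so $\pi_1(\UU)=\pi_1(U_t)\rtimes\pi_1(T)$.

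Take a line $L$ transverse to the reduced curve $Z\cup c_{t_0}$, and a base point $x_0\in L\cap U_{t_0}$. The loop $x_0\times\partial\Delta$ is a meridian of the connected smooth hypersurface $U_{t_0}\subset\UU|_\Delta$. So $\pi_1(\UU|_\Delta)$ is the group of coinvariants of the monodromy on $\pi_1(U_t,x_0)$. We show that this monodromy is trivial. By Zariski's theorem, $\pi_1(L\cap U_t)\to\pi_1(U_t)$ is onto. If $c_{t_0}$ and $Z$ have no common component, the braid traced in $L$ is trivial, and we are done.

Otherwise $c_{t_0}=l+l'$ with $l\subset Z$ and $l'\not\subset Z$. The braid is a power of the full twist of the two points of $L\cap(l\cup c_t)$ near $L\cap l$. It is enough to show that their meridians commute in $\pi_1(U_t)$. The node $l\cap l'$ lies on no other component of $Z$. By (F2), it has a neighbourhood $\{|y|,|z|<\varepsilon\}$ in which $l=\{y=0\}$ and $c_t=\{yz=t-t_0\}$. The function $yz$ makes the complement of $l\cup c_t$ in this bidisc a trivial annulus bundle over a punctured disc. Its fundamental group is abelian. Choosing $L$ with $L\cap l$ in the bidisc finishes the proof.
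\end{proof}

For a surface $S$, let $\Br(S)$ be the fundamental group of the space of unordered pairs of distinct points of $S$.

\begin{proposition}\label{prop:conic}
Let $Z^+=Z+c_{\tau_1}+\dots+c_{\tau_k}$, where the $\tau_j$ are general.
\begin{enumerate}
\item If $\DD_\xi=\emptyset$ and $k=1$, the kernel of $H(Z^+)\to H(Z)$ is central in $H(Z^+)$.
\item If $\DD_\xi=\{D\}$ with $D=c_\infty$, then $x\mapsto\{t_1(x),t_2(x)\}$ induces
\[
G(Z^+)\cong G(Z)\times_\Z\Br(\C\setminus\{\tau_1,\dots,\tau_k\}).
\]
The fibre product is taken along $-2D\in H^1(G(Z),\Z)$ and the natural map to $\Br(\C)=\Z$.
\item For $k=1$, the group $G(Z^+)$ is the same, up to isomorphism, for all $\xi$ with $|\DD_\xi|=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose the coordinate $t$ so that $\infty$ is general, and take $T=\C$. Then $\pi_1(\UU)=G(Z^+)$. The family is locally trivial at $\infty$, so the loop $\omega:=x_0\times(\text{a large circle})$ is central. Consider
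\[
\widehat\UU:=\{(x,s_0,s_1)\in U\times\C^2\mid s_0^2q_0(x)+2s_0s_1q_1(x)+s_1^2q_2(x)\ne0\}.
\]
Its open subset $s_0\ne0$ is $\UU\times\C^\times$. The remainder is a connected smooth hypersurface with meridian $(\omega,\pm1)$. Hence $\pi_1(\widehat\UU)\cong G(Z^+)$. Over $\wt U$, the two null lines of the quadratic form are ordered, so the pull-back of $\widehat\UU\to U$ is a principal $(\C^\times)^2$-bundle. The fundamental group of the fibre of such a bundle has central image.

(2) Let $T:=\C\setminus\{\tau_1,\dots,\tau_{k-1}\}$, and form $\UU$ for the curve $Z^-:=Z^+-c_{\tau_k}$. Let $\mathcal C$ be the space of configurations $(\{t_1,t_2\},t)$ of three distinct points of $T$. It is a fibre bundle over the aspherical space of pairs, and $\UU\to U(Z^-)$ is its pull-back. Hence
\[
\pi_1(\UU)=G(Z^-)\times_{\Br(T)}\pi_1(\mathcal C).
\]
The map $t\colon\mathcal C\to T$ is also a fibre bundle, so the kernel of $\pi_1(\mathcal C)\to\pi_1(T)$ is $\Br(T\setminus\{\tau_k\})$. Lemma~\ref{lem:exact} now gives $G(Z^+)=G(Z^-)\times_{\Br(T)}\Br(T\setminus\{\tau_k\})$, and we use induction on $k$. The map $G(Z)\to\Br(\C)$ is the winding number of $(t_1-t_2)^2=4(q_1^2-q_0q_2)/q_2^2$, which is $-2D$.

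(3) For $T=\C$ we have $G(Z^+)=\pi_1(\UU)$. The function $(2t-t_1-t_2)/(t_1-t_2)$ identifies $\UU$ with the quotient of $\wt U\times(\C\setminus\{\pm1\})$ by $(\iota,-1)$. This space does not depend on $\xi$.
\end{proof}

\subsection{Bitangents}

\begin{proposition}\label{prop:line}
Let $r$ be a root orthogonal to all $v_C$ with $C\in I$, and let $l$ be a bitangent with $(r,v_l)\ne0$. Then the meridian of $l$ is central in $G(Z+l)$. Consequently, if $Z$ contains a bitangent $l_1$, then $G(Z+l)\cong G(Z)\times\Z$, the second projection being the class $l-l_1$.
\end{proposition}

\begin{proof}
Call a tacnode on $l$ \emph{abelian} if its local fundamental group has abelian image in $G(Z+l)$. This property is preserved by equisingular deformation.

\emph{One tacnode is abelian.} Let $Q_s$ be a general smoothing of a general quartic $Q_0$ with one node $p$. After a base change and a simultaneous resolution, the double planes form a smooth family $Y_s$. Here $Y_0$ is a weak del Pezzo surface whose only $(-2)$-curve $E$ lies over $p$. By (F4) and the transitivity of $W(E_7)$ on roots, we may assume that $r$ is the class of $E$ and $\wt l\cdot E=1$.

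On $Y_0$, the classes of lines and conics that are non-negative on $E$ are represented by irreducible $(-1)$-curves and base-point-free pencils, respectively~\cite[Chapter 8]{Dol}. These curves deform to $Y_s$. So the deformation type of $Z+l$ is realized over $Q_s$ in such a way that the curves in $I$ stay away from $p$, while $l$ tends to a line $l_0$ through $p$. The intersection multiplicity of $l_0$ and $Q_0$ at $p$ is even, and it is at most $3$ as $Q_0$ is general. Thus $p$ is an ordinary triple point of $Q_0+l_0$, and exactly one tacnode tends to $p$.

Take a small bidisc at $p$ in which $Q_s+l$ is a three-sheeted covering of the first factor. The group of the complement in this bidisc is generated by three meridians in a fibre. Their product $\delta$ is central, because the braid along the boundary is the full twist. The part of $Q_s$ in the bidisc is an annulus, so it has a vertical tangent, at a point off $l$. In a nearby fibre we can write $\delta=\mu_1\mu_2\lambda$, where $\lambda$ is a meridian of $l$ and the vertical tangent gives $\mu_1=\mu_2$. The group is then generated by $\mu_1$ and $\delta$, so it is abelian.

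\emph{Both tacnodes are abelian.} By (F4), the space of smooth quartics with a marking of $\Sigma$ is connected. Choosing a contact point of $l$ defines a double covering of a dense Zariski open subset. This covering is connected. Indeed, for a general cubic $g$, the quartics $zg=(x^2-sy^2)^2$ are smooth for all small $s$, including $0$. When $s$ turns around $0$, the marking is unchanged and the contact points of $z=0$ are exchanged. Our curves form a Zariski open subset of a $(\P^1)^n$-bundle over the marked quartics. So some loop of such curves exchanges the two tacnodes.

A tubular neighbourhood of $l$ contains a general line. Therefore $G(Z+l)$ is generated by the group of the circle bundle $M_l$ and by the local groups of the singular points on $l$. The meridian of $l$ is central in the image of each of them.
\end{proof}

\begin{example}\label{ex:ab}
Let $Z_{\rm ab}=Q+l+c_1+\dots+c_6$, where the lifts have classes
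\[
\wt l=e_7,\quad\wt c_i=e_0-e_i\ \ (i\le4),\quad\wt c_5=2e_0-e_2-e_3-e_4-e_5,\quad\wt c_6=e_0-e_7.
\]
The seven vectors $v_C$ form a basis of $\Sigma^\vee$. We claim that $G(Z_{\rm ab})$ is abelian.

Proposition~\ref{prop:line} gives $G(Q+l)\cong\Z$. By Proposition~\ref{prop:conic}(1), $H(Z_{\rm ab})$ is a central extension of the cyclic group $H(Q+l)$, so it is abelian. It is thus the cokernel of the map $H_2(Y,\Z)\to\Z^{15}$ given by intersection with the components of $\wt Z_{\rm ab}$. These generate $\Pic Y$, so $H\cong\Z^7$. Since $b_1(G)=7$, the group $G/H$ acts trivially on $H$. The claim follows.
\end{example}

\subsection{Extension of isomorphisms}
Let $\gamma\in\mathrm{GL}(V)$. We call an isomorphism $G(Z)\cong G(Z')$ a \emph{$\gamma$-isomorphism} if the induced map $\Q^I\to\Q^{I'}$ comes from a degree-preserving bijection $\sigma\colon I\to I'$ with $[\sigma C]=\gamma[C]$.

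\begin{lemma}\label{lem:ext}
Suppose that $\Sigma_Z=\Sigma_{Z'}=\Sigma^\vee$, that $\psi\colon G(Z)\to G(Z')$ is a $\gamma$-isomorphism, and that $|\DD_\xi|\le1$. Add $k$ conics of the family $\xi$ to $Z$, and $k$ conics of the family $\gamma\xi$ to $Z'$. Then the resulting groups are again $\gamma$-isomorphic.
\end{lemma}

\begin{proof}
We have $\sigma\DD_\xi=\DD'_{\gamma\xi}$. If $\DD_\xi=\{D\}$, take $\psi\times\mathrm{id}$ in Proposition~\ref{prop:conic}(2). This is a $\gamma$-isomorphism, because $c_{\tau_j}-D$ is the winding number of $(t_1-\tau_j)(t_2-\tau_j)$ and so comes from the second factor. It remains to add one conic $c$ when $\DD_\xi=\emptyset$.

The curve $Z$ contains a bitangent $l$, and $H$ is the kernel of the reduction modulo $2$ of $4l\in H^1(G,\Z)$. So $\psi(H)=H'$. Choose $a\in\Z^I$ with $[a]=\xi$. Adding $2l$ if necessary, we have $\deg a\equiv2\bmod4$. We can write $v_c=\sum b_Cv_C$ with $b_C\equiv a_C\bmod2$. Then
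\[
\wt c-\sum_C\Bigl(\frac{a_C+b_C}2\,\wt C+\frac{a_C-b_C}2\,\iota\wt C\Bigr)+\frac{\deg a-2}4\,R
\]
is the divisor of a function $u$. The equivariant map $(u,\iota^*u)$ to $(\C^\times)^2$ induces a homomorphism $G(Z+c)\to\Z^2\rtimes\mathfrak S_2$. Its composite with the sum of coordinates is the class $c-a$.

By Proposition~\ref{prop:conic}(1), the kernel of $G(Z+c)\to G(Z)$ is generated by the commuting meridians of $\wt c$ and $\iota\wt c$. They map to a basis of $\Z^2$. Hence
\[
G(Z+c)\cong G(Z)\times_{\mathfrak S_2}(\Z^2\rtimes\mathfrak S_2),\qquad\mathfrak S_2=G/H.
\]
The same holds for $Z'+c'$ with $\sigma a$ in place of $a$. The isomorphism $\psi\times\mathrm{id}$ carries $c-a$ to $c'-\sigma a$, and hence $c$ to $c'$.
\end{proof}

\section{Invariants of the fundamental group}\label{sec:inv}

In this section $Z,Z'$ are $\Qmn$-curves with $m+n\ge9$, and $\psi\colon G\to G'$ is any isomorphism of their groups. Let $f\colon\Q^I\to\Q^{I'}$ be the induced map on $H^1$.

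\begin{lemma}\label{lem:H}
We have $\psi(H)=H'$. Hence $f(\NN)=\NN'$ and $f(\Lambda)=\Lambda'$, where $\Lambda\subset\Z^I$ is the group of elements of even degree.
\end{lemma}

\begin{proof}
A subgroup $K\subset G$ of index $2$ corresponds to a double plane branched along a subcurve $D\subset Z$. This surface has only rational double points and has irregularity $0$. So $b_1(K)-b_1(G)$ is the rank of the group of anti-invariant principal divisors supported over $Z$.

If $D\ne Q$, every $C\in I$ not in $D$ meets $D$ transversely somewhere, so its preimage is irreducible. Only $Q$ can split, and the rank is at most $1$. If $D=Q$, the rank is at least $m+n-7\ge2$. This characterizes $H$. Finally, $\NN$ is the image of the transfer, and $\Lambda$ consists of the classes that are integral on $H$.
\end{proof}

\subsection{Pencils}
We call a family $\xi$ \emph{large} if $|\DD_\xi|\ge3$. Let $P_\xi\subset\Q^I$ be the span of the differences of elements of $\DD_\xi$. Let $\TT_\xi$ be the set of sums of two distinct elements of $\DD_\xi$, and put $\TT:=\bigcup_\xi\TT_\xi$. Thus $\TT$ is the set of subcurves $F\subset Z-Q$ of degree $4$ with $[F]=0$.

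\begin{lemma}\label{lem:pencil}
Consider the annihilators, under the cup product, of non-zero elements of $H^1(H,\Q)$. The transfers of those of dimension at least $2$ are exactly the lines $\Q F$ with $F\in\TT$ and the spaces $P_\xi$ with $\xi$ large.
\end{lemma}

\begin{proof}
The group $H^2(H,\Q)$ injects into $H^2(\wt U,\Q)$, and logarithmic forms inject into cohomology~\cite[3.2.13--14]{Del}. So two units $u,u'$ have zero cup product if and only if $du\wedge du'=0$. A non-constant unit $u$ is a function of a unique pencil $\{\Phi_s\}_{s\in\P^1}$ on $Y$ with irreducible general member. Let $S$ be the set of $s$ such that $\Phi_s$ is supported on $\wt Z$. The annihilator of $u$ is spanned by the $\Phi_s-\Phi_{s'}$ with $s,s'\in S$. Assume that $|S|\ge3$.

If the pencil has no base point, it is a conic bundle by adjunction. The transfer is then $P_\xi$ for a large $\xi$, and every large $\xi$ occurs.

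Suppose that there is a base point. Every base point lies on at least three branches of $\wt Z$, so it is a triple point. Hence $|S|=3$, and the branches $R,\wt C,\iota\wt C$ lie in three different members $\Phi_0\supset R$, $\Phi_1$, $\Phi_2$. Each branch has multiplicity one in its member. To see this, take lowest order terms in the linear relation among the three local equations. Positive powers of three pairwise independent binary linear forms are dependent only if all exponents are $1$.

As $R$ is ample, every component of $\Phi_1+\Phi_2$ contains a base point. So $\Phi_1$ is reduced and $\Phi_2=\iota\Phi_1$. Then $2\Phi_0\sim\Phi_1+\iota\Phi_1$ is ample. Hence every component of $\Phi_0$ contains a base point, and $\Phi_0=R$. Therefore $F:=\pi(\Phi_1)$ lies in $\TT$, and the transfer is $\Q F$.

Conversely, any $F\in\TT$ can be written as $\{q_0q_2=0\}$, with $Y$ given by $w^2=q_1^2-q_0q_2$. The units $(q_1\pm w)/w$ are independent, have zero cup product, and have transfer $F$. Since $\deg F\ne0$, the transfer of their annihilator is not a space $P_\xi$. So it is $\Q F$.
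\end{proof}

\begin{proposition}\label{prop:members}
There is a bijection $\xi\mapsto\xi'$ between the large families of $Z$ and those of $Z'$ such that $f(\DD_\xi)=\pm\DD'_{\xi'}$.
\end{proposition}

\begin{proof}
Each $F\in\TT$ is primitive in $\Lambda$. By Lemmas~\ref{lem:H} and~\ref{lem:pencil}, $f$ maps $\TT\cup-\TT$ onto $\TT'\cup-\TT'$. It also maps the spaces $P_\xi$ of large families, which have dimension at least $2$, onto those of $Z'$. For large $\xi$, we have
\begin{align*}
\TT_\xi&=\{F\in\TT\mid0\ne F-F_1\in P_\xi\text{ for some }F_1\in\TT\},\\
\DD_\xi&=\Lambda\cap\{\tfrac12(F_1+F_2-F_3)\mid F_1,F_2,F_3\in\TT_\xi\text{ distinct}\}.
\end{align*}
In the first line, such an $F$ contains some $D\in\DD_\xi$, and then $F-D\in\DD_\xi$. In the second, integrality means that $F_1,F_2,F_3$ are the three pairs formed from three members. Since $P_\xi$ and $f(P_\xi)$ have degree $0$, the signs in $f(F)\in\pm\TT'$ agree for all $F\in\TT_\xi$. The two formulas now give the assertion.
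\end{proof}

\begin{lemma}\label{lem:perm}
Suppose that $m\ge24$, or that $Z$ is full and either $m=0$ or $m\ge18$. Then every family has a member in $Z$ and in $Z'$. Moreover, there is a degree-preserving bijection $\sigma\colon I\to I'$ with $f(C)=\pm\sigma(C)$, and the sign is the same for all bitangents.
\end{lemma}

\begin{proof}
If $Z$ is full, so is $Z'$ by Proposition~\ref{prop:members}. If $m\ge24$, both curves contain two singular members of each family. In either case, every conic of $Z$ lies in a large family. The case $m=0$ is now clear, so let $m\ge18$.

We claim that at most three families are not large. For such a family, $m=24$ and the four missing bitangents lie in four different singular members. Let $r$ be its root, and choose their vectors $b_1,\dots,b_4$ with $(r,b_i)=1$. For $i\ne j$, both $(b_i,b_j)$ and $(b_i,r-b_j)$ are $\pm1/2$ and their sum is $1$, so $(b_i,b_j)=1/2$. The same computation shows that the roots $r_1,\dots,r_k$ of all such families can be signed so that $(r_j,b_i)=1$ for all $i,j$. The Cauchy--Schwarz inequality for $\sum r_j$ and $\sum b_i$ gives $(4k)^2\le12k(k+1)$. Thus $k\le3$.

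Join $l,l'\in A$ by an edge if $l+l'$ belongs to a large family. Each vertex is joined to all but at most three others. So the graph is connected, and every edge lies in a complete subgraph on six vertices $l_1,\dots,l_6$.

Put $w_i:=f(l_i)$. By Proposition~\ref{prop:members}, the $15$ sums $w_i+w_j$ have at most $30$ non-zero coordinates in total. For any non-zero $(t_1,\dots,t_6)\in\Q^6$, at least five of the sums $t_i+t_j$ are non-zero, with equality only if a single $t_i$ is non-zero. Since the $w_i$ are independent, they involve at least six coordinates. Hence they involve exactly six, and each $w_i$ is a multiple of one component. As $w_i+w_j$ is a member of a family up to sign, these components are bitangents, and the coefficients are all $1$ or all $-1$.

By connectedness, $\pm f$ maps $A$ bijectively to $A'$. The image of a conic then cannot lie in $\Q^{A'}$, so it is a conic up to sign.
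\end{proof}

\subsection{Triples of bitangents}
For distinct $i,j\in A$, put $\epsilon_{ij}:=2(v_i,v_j)=\pm1$. For distinct $i,j,k$, the integer $(v_i-v_j,v_i-v_k)$ is odd if and only if $\epsilon_{ij}\epsilon_{jk}\epsilon_{ki}=1$.

\begin{lemma}\label{lem:triple}
In Lemma~\ref{lem:perm}, let $m\ge18$. There is a subset $A_1\subset A$ with $|A_1|\ge17$ on which $\sigma$ preserves all products $\epsilon_{ij}\epsilon_{jk}\epsilon_{ki}$.
\end{lemma}

\begin{proof}
Put $\mathcal R:=\{\rho\in\Q^A\mid\sum\rho_iv_i=0\}$, and let $y_i\in\mathcal R^*$ be the coordinate functions. If $y_i\wedge y_j=0$, the other $m-2$ vectors do not span $\Sigma\otimes\Q$, so their classes lie in a hyperplane of $V$. By (F3), $m=18$, and they are all the bitangents in that hyperplane.

There is at most one such pair $\{i,j\}$. Otherwise some subspace of codimension $2$ would contain $x\ge14$ bitangents, whereas the three hyperplanes through it give $28+2x\le3\cdot16$. So we can choose $A_1$ with $|A_1|\ge17$ on which the $y_i$ are pairwise independent.

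We embed $\mathcal R$ in the $\iota$-anti-invariant part of $H^1(H,\Q)$ by $\rho\mapsto\sum\rho_i(\wt l_i-\iota\wt l_i)$. The invariant part is $\Q^I$, and $a\in\Q^I$ has order $-\frac12\deg a$ along $R$. For $\rho,\rho'\in\mathcal R$, put $S_{ij}:=\rho_i\rho_j'-\rho_j\rho_i'$ and
\[
\Omega:=\rho\wedge\rho'+\sum_{i<j}\epsilon_{ij}S_{ij}\,l_i\wedge l_j\ \in\ \textstyle\bigwedge^2H^1(H,\Q).
\]
Evaluating on pairs of meridians, we find
\begin{equation}\label{eq:Om}
\Omega(\wt l_i,\wt l_j)=(\epsilon_{ij}+1)S_{ij},\qquad\Omega(\wt l_i,\iota\wt l_j)=(\epsilon_{ij}-1)S_{ij}.
\end{equation}
By~\eqref{eq:int}, $\wt l_i$ meets $\wt l_j$ if $\epsilon_{ij}=-1$, and meets $\iota\wt l_j$ otherwise. Also $\Omega$ is $\iota$-invariant and vanishes whenever a conic is involved. So it vanishes on the two meridians at every node. At a triple point on $\wt l_i$, we have $\Omega(\wt l_i,\iota\wt l_i)=0$ and
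\[
\Omega(R,\wt l_i)=\Omega(R,\iota\wt l_i)=-\Bigl(\sum_jS_{ji}v_j,\ v_i\Bigr)=0.
\]
Blow up the triple points. The meridian of an exceptional curve is homologous to the sum of the three meridians at its centre. So all double residues of the logarithmic $2$-form of $\Omega$ vanish. Its residue along each boundary curve is a rational multiple of a form $du/u$ without poles, hence zero. The $2$-form is thus holomorphic on a rational surface, hence zero. Therefore $\Omega$ lies in the kernel of the cup product.

The image of $\Omega$ under $\psi$ lies in the corresponding kernel for $H'$. So it vanishes on the small torus around every node of $\wt Z'$. Identify $A$ with $A'$ by $\sigma$, and let $z_i(\rho)$ be the order along $\wt l_i'$ of the image of $\rho$, which is again anti-invariant. Computing as in~\eqref{eq:Om}, we get
\[
\epsilon_{ij}\,y_i\wedge y_j=\epsilon_{ij}'\,z_i\wedge z_j\qquad\text{for all distinct }i,j\in A.
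\]
Since $\dim\mathcal R\ge11$, each $y_i$ with $i\in A_1$ belongs to an independent triple $y_i,y_j,y_k$. Then $z_i\in\langle y_i,y_j\rangle\cap\langle y_i,y_k\rangle$, so $z_i=\lambda_iy_i$ with $\lambda_i\in\Q$. Thus $\epsilon_{ij}\epsilon_{ij}'=\lambda_i\lambda_j$ on $A_1$. The product of these signs over a triangle is a square, hence $1$.
\end{proof}

\section{Proof of the results on fundamental groups}\label{sec:proof}

\subsection{Rigidity}
\begin{proof}[Proof of Theorems~\ref{thm:B}(1) and~\ref{thm:C}(1)]
Let $f$ and $\sigma$ be as in Lemma~\ref{lem:perm}. Every family has a member in both curves, so $\Sigma_Z$ and $\Sigma_{Z'}$ contain all roots.

Suppose that $m\ge18$. Then $\Sigma_Z=\Sigma_{Z'}=\Sigma^\vee$. By~\eqref{eq:N}, the kernel of $\Z^I\to V$ is $\NN+2\Z^I$, and $f$ preserves it. So there is $\gamma\in\mathrm{GL}(V)$ with $\gamma[C]=[\sigma C]$, and $\gamma(J)=J$.

By (F3), the classes of $A_1$ span $V$, so their differences from one of them span $J$. By Lemma~\ref{lem:triple}, $\gamma|_J$ is symplectic. Choose $w\in W(E_7)$ with $w|_J=\gamma|_J$. On $V\setminus J$, the map $w^{-1}\gamma$ is a translation that takes at least $18$ bitangents to bitangents. By (F3), a non-zero translation does this for only $12$. Hence $w$ induces $\gamma$, and (F4) applies.

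Suppose that $m=0$. Then $\Sigma_Z=\Sigma_{Z'}=\Sigma$. By~\eqref{eq:N}, the map $a\mapsto(\sum a_C,\sum a_Cv_C)$ gives
\[
\Z^I/\NN\cong\F_2\oplus\Sigma/2\Sigma;
\]
it is onto because there are three roots with sum zero. So $\sigma$ is compatible with an affine automorphism $\alpha$ of $\Sigma/2\Sigma$ that permutes the $63$ classes of roots.

The quadratic form $q(x):=(x,x)/2\bmod2$ equals $1$ exactly at these classes and at the generator $\kappa$ of the radical $2\Sigma^\vee/2\Sigma$. So $q\circ\alpha+q$ is non-zero at no more than two points. A non-zero function of degree at most $2$ on $\F_2^7$ is non-zero at $32$ points or more. Hence $q\circ\alpha=q$ and $\alpha(\kappa)=\kappa$. The linear part of $\alpha$ preserves the bilinear form, so it also fixes $\kappa$. Thus $\alpha$ is linear and induces an element of $\mathrm{Sp}(J)$. We conclude by (F1) and (F4).
\end{proof}

\subsection{Sharpness}
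\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $\xi_1,\xi_2$ be the families of $e_0-e_6$ and $e_0-e_7$. In each of them, the bitangents $e_1,\dots,e_5$ lie in five different singular members.

If $3\le m\le23$, choose $A$ avoiding these five bitangents and containing $e_6$, $e_7$ and $e_0-e_6-e_7$. If $m\le2$ and $n\ge4$, choose $A\subset\{e_6,e_7\}$, and add one conic from each of $\xi_1,\xi_2$. In both cases $|\DD_{\xi_1}|=|\DD_{\xi_2}|=1$.

Take a third family $\xi_3$ that pairs to $1$ with $\xi_1$ and to $0$ with $\xi_2$. Add $k\ge1$ conics of $\xi_3$ to obtain a $\mathcal Q^{(m,n-1)}$-curve $Z$. Let $Z_i$ be the union of $Z$ and one more conic of $\xi_i$. By Proposition~\ref{prop:conic}(3), $G(Z_1)\cong G(Z_2)$. The numbers of pairs of conics with symplectic product $1$ differ by $k$, so the deformation types differ.

It remains to treat $m\le2$ and $n\in\{2,3\}$. We use subcurves of $Z_{\rm ab}$, whose groups are abelian and hence depend only on $(m,n)$. Start from $Q+c_1+\dots+c_n$.
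\begin{itemize}
\item For $m=0$, replace $c_n$ by $c_5$.
\item For $m=1$, add $l$, and replace $c_n$ by $c_6$.
\item For $m=2$, add the bitangent $e_6$ to both curves of the case $m=1$. The groups remain abelian by Proposition~\ref{prop:line} with $r=e_5-e_6$.
\end{itemize}
In each case, by~\eqref{eq:int}, an orthogonal pair of vectors $v_C$ exists after the replacement but not before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
We first construct curves $Z_1,Z_1'$ with $m$ bitangents and $\Sigma_{Z_1}=\Sigma_{Z_1'}=\Sigma^\vee$, together with a $\gamma$-isomorphism of their groups, such that
\begin{equation}\label{eq:no}
\text{no $w\in W(E_7)$ satisfies both $w|_J=\gamma|_J$ and $wA=A'$.}
\end{equation}

If $m=1$, take $Z_1=Z_1'=Z_{\rm ab}$. Let $\gamma$ exchange $[c_1]$ and $[c_6]$ and fix the other basis vectors. A $\gamma$-isomorphism exists because the group is abelian. Condition~\eqref{eq:no} holds because $(v_l,v_{c_1})=1$ and $(v_l,v_{c_6})=0$.

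If $2\le m\le17$, fix a root $r$. The lattice $\Sigma\cap r^\perp$ is of type $D_6$, and its roots give $30$ families. Let $Z_0$ consist of $Q$, of $m-1$ of the $16$ bitangents orthogonal to $r$, and of any positive number of conics from each of these $30$ families. Then $\Sigma_{Z_0}=\Sigma^\vee\cap r^\perp$. Take bitangents $l,l'$ from different singular members of the family of $r$, and put $Z_1:=Z_0+l$ and $Z_1':=Z_0+l'$. Both span $\Sigma^\vee$. Proposition~\ref{prop:line} gives a $\gamma$-isomorphism
\[
G(Z_1)\cong G(Z_0)\times\Z\cong G(Z_1'),\qquad\gamma(x):=x+(r,x)([l]+[l']).
\]
Since $[l]+[l']$ is neither $0$ nor the class of $r$, the map $\gamma|_J$ is not symplectic. So~\eqref{eq:no} holds.

Apart from the $30$ families just used, which $\gamma$ fixes, every family has at most one member in $Z_1$. Applying Lemma~\ref{lem:ext} to each of them, we see that the types $(A,\nu)$ and $(A',\nu\circ\gamma^{-1})$ have isomorphic groups for every $\nu\ge1$. If $\nu$ is injective, the two types differ by~\eqref{eq:no}. If moreover $\nu\ge3$, they are full. Such $\nu$ exist for all large $n$.
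\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Among the $\binom{n+62}{62}$ functions $\nu$, all but $O(n^{61})$ are injective and at least $3$ everywhere. The group $\mathrm{Sp}(J)$ acts freely on the corresponding pairs $(A,\nu)$. This gives the asymptotic formula for $N^{(m,n)}$.

By Proposition~\ref{prop:members}, the group of a full curve determines the multiset of the numbers $|\DD_\xi|$. So, for fixed $A$, at most $63!$ of these $\nu$ give the same group. Hence $\Pi^{(m,n)}$ has order $n^{62}$.

If $m=0$ or $m\ge18$, Theorem~\ref{thm:C}(1) gives $N^{(m,n)}-\Pi^{(m,n)}=O(n^{61})$. If $1\le m\le17$, the preceding proof shows that a positive proportion of the types share their group with another type.
\end{proof}

\section{An example}\label{sec:ex}

In the notation of Example~\ref{ex:ab}, the curves $Q+l+c_1$ and $Q+l+c_6$ have different deformation types. By Theorem~\ref{thm:A}, their complements are not properly homotopy equivalent. We show that they are homotopy equivalent.

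Each complement $U$ is a smooth affine surface, so it has the homotopy type of a finite $2$-complex. Its fundamental group is $\Z^2$. By Schanuel's lemma, $\pi_2(U)$ is a stably free $\Z[\Z^2]$-module whose rank is the Euler number $e$ of $U$. Finitely generated projective modules over $\Z[\Z^2]$ are free~\cite{Swan}. Hence there is a map to $U$ from the wedge of a torus and $e$ two-spheres that is bijective on $\pi_1$ and $\pi_2$. It is a homology isomorphism on universal coverings, so it is a homotopy equivalence. The number $e$ is the same for the two curves.

\end{document}
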